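\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{The satellite knots among twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all twisted torus knots $T(p,q;r,s)$, with $2\le r\le p+q$, whose exteriors contain an essential torus. The problem was open for $s=\pm1$. For $s=-1$ the answer includes new four-parameter families, extending those of Morimoto and de Paiva, and one sporadic knot. For $s=1$ it confirms a conjecture of de Paiva.
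\end{abstract}

\maketitle

\section{Introduction}

Dean defined twisted torus knots in his work on Seifert fibred surgeries \cite{Dean}. For coprime integers $1<q<p$ and integers $2\le r\le p+q$ and $s\ne0$, the \emph{twisted torus knot} $T(p,q;r,s)$ results from giving $s$ full twists to $r$ adjacent strands of the torus knot $T(p,q)$. In this paper, we decide exactly when its exterior contains an essential torus, that is, when it is a \emph{satellite knot}.

The first examples are due to Morimoto and Yamada \cite{MY}. Lee extended them and settled the case of two or more twists \cite{cable, hyperbolicity}.

\begin{theorem}[Lee]\label{Lee}
The knot $T(p,q;kq,s)$ is a $q$-strand cable of $T(k,ks+1)$. If $|s|\ge2$ and $q\nmid r$, then $T(p,q;r,s)$ is not a satellite knot.
\end{theorem}

A single twist allows more. For $s=-1$, Morimoto and Lee found composite knots \cite{Mcomposite, Composite}, and Morimoto found a larger family of satellites \cite{tangle}. Morimoto conjectured that his family and Lee's cables were all. De Paiva showed otherwise \cite{dP}.

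\begin{theorem}[de Paiva]\label{dePaiva}
For $b\ge1$ and $k\ge2$, the following are satellite knots:
$$T(4b+1,4;2,1),\qquad T(2kb+k+2,\,kb+1;\,2kb+k+1,\,-1).$$
\end{theorem}

He conjectured that his first family gives all satellites with $s=1$ and $q\nmid r$. Later work deals with cables \cite{poscable} and Lorenz satellites \cite{dPP} obtained by positive twisting, and with torus knots obtained by negative twisting \cite{LdP}. It leaves the following question open.

\begin{question}\label{question}
Which knots $T(p,q;r,\pm1)$ are satellite knots?
\end{question}

We answer it with two theorems. The first constructs satellites.

\begin{theorem}\label{families}
Let $e\ge1$, $n\ge2$, $\omega\ge2$ and $\varepsilon=\pm1$. Let $d$ be prime to $\omega$, with $d>(n-1)\omega$ if $\varepsilon=1$ and $d>n\omega$ if $\varepsilon=-1$. Put
$$p=(e+1)d+\varepsilon\omega,\qquad q=ed+\varepsilon\omega.$$
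The following are satellite knots of winding number $\omega$:
\begin{enumerate}
\item[(a)] $T(p,q;q+n\omega,-1)$, with companion $T(n,-(e+1)n-\varepsilon)$;
\item[(b)] $T(p,q;p-n\omega,-1)$, with companion $T(n,en+\varepsilon)$, if $en+\varepsilon>1$.
\end{enumerate}
\end{theorem}

Morimoto's satellites of winding number at least two are the case of (a) with $\varepsilon=1$ and $d>(n+1)\omega$. De Paiva's second family is the case of (a) with $\varepsilon=-1$, $e=1$ and $d=n\omega+1$. Our main result is the full list.

\begin{theorem}\label{main}
Let $1<q<p$ be coprime, $2\le r\le p+q$ and $s\neq0$. Then $T(p,q;r,s)$ is a satellite knot if and only if one of the following holds:
\begin{enumerate}
\item $r=kq$ with $k\ge2$ and $(k,s)\ne(2,-1)$;
\item $s=-1$ and $(p,q,r)$ is as in theorem~\ref{families};
\item $s=-1$, $q\equiv\pm1 \pmod{p-q}$, $q+2\le r\le p-2$ and $(p,r)\ne(2q+1,2q-1)$;
\item $s=\pm1$, $q=4$, $r=2$ and $p\equiv s\pmod 4$;
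\item $(p,q,r,s)=(13,4,10,-1)$.
\end{enumerate}
In every case the knot has a torus knot as a companion.
\end{theorem}

The knots in (3) are the composite knots mentioned above.

\begin{corollary}\label{conjecture}
De Paiva's conjecture holds for all $2\le r\le p+q$.
\end{corollary}

\begin{corollary}\label{hyperbolic}
Let $s=\pm1$, $r\not\equiv0,\pm1,\pm q\pmod p$ and $r\not\equiv0,\pm1,\pm p\pmod q$. Then $T(p,q;r,s)$ is hyperbolic unless it appears in theorem~\ref{main}.
\end{corollary}

Theorem~\ref{main} also covers the residues excluded in this corollary. For those residues, however, we do not separate torus knots from hyperbolic knots; see \cite{LdP} for that problem.

We work on Dean's genus two Heegaard surface, which contains the knot. If the knot is primitive on neither side, we cut an essential torus into annuli, as in Kobayashi's work \cite{Kobayashi}. If it is primitive on one side, we use the results on tunnels of Morimoto--Sakuma \cite{MS} and Cho--McCullough \cite{CM}. Apart from (4) and (5), both cases lead to one problem about lattice points, which we solve.

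\section{Twisted torus knots on a genus two surface}

In this section, we describe the surface and some curves on it that miss the knot. Until section~\ref{final}, we take $s=\pm1$, and we do not order the coprime integers $p,q\ge2$.

Let $\T=\R^2/\Z^2$ be a Heegaard torus of $S^3$. Its vertical circles bound discs in the solid torus $V$, and its horizontal circles bound discs in $V'$. Put $f(X,Y)=qX-pY$. Let $K$ be the image of the line $f=1/2$, oriented by $(p,q)$. Let $z=(0,0)$, and choose $w$ in the square $Q=(0,1)\times(-1,0)$ with $f(w)=r$. If $r=p+q$, take $f(w)=r-1/4$ instead. The segment $\alpha=zw$ crosses $K$ in $r$ points, and $(-1/s)$-surgery on $C=\partial(\alpha\times[-1,1])$ turns $K$ into $T(p,q;r,s)$.

Removing a neighbourhood of $C$ from $V$ and $V'$ leaves genus two handlebodies $H$ and $H'$. The surgery is integral, so the new solid torus is a product joining an annulus of $\partial H$ to an annulus of $\partial H'$. Hence $S^3=H\cup_FH'$, where $F\supset K$ is obtained from $\T$ by attaching a tube at $z$ and $w$. Let $c$ be the curve encircling the tube. It is a meridian of $C$.

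We record the homology class of a curve in $F$ as $(x,m;y,m')$. Here $(x,m)$ is its class in $H$, in the basis formed by a horizontal circle missing $\alpha$ and by $c$. Similarly, $(y,m')$ is its class in $H'$, using a vertical circle and $c$. Thus $[K]=(p,r;q,r)$. After the surgery $c$ has framing $s$. Therefore, with $\gamma_1$ pushed into $H$,
\begin{equation}\label{link}
\lk(\gamma_1,\gamma_2)=x_1y_2+s\,m_1m_2'.
\end{equation}
The intersection number is $\pm(\lk(\gamma_1,\gamma_2)-\lk(\gamma_2,\gamma_1))$. So a curve missing $K$ satisfies
\begin{equation}\label{disjoint}
qx-py+sr(m-m')=0.
\end{equation}

Let $D_\infty$ be a meridian disc of $V$ just to the left of $z$. The arc $C\cap V$ is unknotted in the ball obtained by cutting $V$ along $D_\infty$. Hence, for each $j\in\Z$, it is parallel to the segment from $(0,-j)$ to $w$. This gives a disc $D_j\subset H$, which does not depend on the position of $w$ in $Q$.

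\begin{lemma}\label{core}
For $j\ge0$, the core of $H$ cut along $D_j$ is $T(j,js+1)$. If $r=jp$, then $K$ is a $p$-strand cable of this knot.
\end{lemma}

\begin{proof}
If $r=jp$, then $K$ misses $D_j$ and winds $p$ times around the complementary solid torus. Applying this with $(p,q,r)=(1,j,j)$ identifies the core with $T(j,1;j,s)=T(j,js+1)$. The case $j=0$ is clear.
\end{proof}

From now on, neither $p$ nor $q$ divides $r$. To read words in $\pi_1H$, slide $w$ through $Q$, missing $K$, to $(0,-r/p)$. Then $z$ and $w$ lie on a vertical circle, which $f$ identifies with $\R/p\Z$. They cut it into two open intervals $I_j$, running from $0$ to $r-jp$, one for each $j$ with $|r-jp|<p$. The two discs $D_j$ meet $\T$ in these intervals and cut $H$ into a ball. Put $\epsilon=\sign(r-jp)$. In the dual basis, crossing $I_j$ reads a letter $g_{j+\epsilon}$ and crossing the other interval reads $g_j$, where $g_t$ has class $(1,t)$. For other $t$, put $g_t=g_j(g_j^{-1}g_{j+\epsilon})^{\epsilon(t-j)}$.

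The circle $f\in\Z$ is parallel to $K$. It consists of an arc $\beta$ from $w$ to $z$ and an arc $\beta'$ from $z$ to $w$.

\begin{definition}
Consider a simple closed curve in $F\setminus K$ that runs through the tube once. It is \emph{straight} if it otherwise follows $\beta$ or $\beta'$. It is \emph{long} if it otherwise runs alongside $\beta\beta'\beta$ or $\beta'\beta\beta'$. We orient these curves along $K$.

A curve is a \emph{$k$th power in $H$} if it represents the $k$th power of a member of a free basis of $\pi_1H$. It is \emph{primitive} if $k=1$, and a \emph{proper power} if $k\ge2$.
\end{definition}

For the rest of this section, let $r<p+q$. A straight curve along $\beta$ has
\begin{equation}\label{straight}
qx-py=r,\qquad 0<x<p,\qquad 0<y<q,\qquad m-m'=-s.
\end{equation}
Its word in $H$ consists of the letters read at $q,2q,\dots,(x-1)q$, which form a palindrome, and one \emph{closing letter} $g_t$. The twisting in the tube can make $t$ any integer. Interchanging $p$ with $q$ interchanges $H$ with $H'$ and $\beta$ with $\beta'$.

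\begin{lemma}\label{rotation}
Let $\xi_t=t\theta\in\R/p\Z$ be distinct for $0\le t\le N=kh$, where $k\ge2$. Consider the two open intervals bounded by $\xi_0$ and $\xi_N$. Suppose that each contains some $\xi_t$, and that $\xi_t$ and $\xi_{t+h}$ lie in the same one whenever $0<t<N-h$. Let $I$ be the interval containing $\xi_h$. Then the points in $I$ are $\xi_{h'},\xi_{2h'},\dots$ for a divisor $h'$ of $h$, and they divide $I$ into equal parts.
\end{lemma}

\begin{proof}
We may take $I=(0,a)$. Put $\tau=\xi_h<a$. For some $0<t<h$, both $\xi_t$ and $\xi_t+\tau$ lie in $[a,p]$, so $\tau\le p-a$. Thus a step of length $\tau$ cannot jump over $[a,p]$. It follows that $k\tau=a$. It also follows that $\xi_t+(k-1)\tau<a$, that is $\xi_t<\tau$, whenever $\xi_t\in I$ and $0<t<h$.

Rescale the lattice $\{(t,\xi):\xi\equiv t\theta\}$ so that $(h,\tau)$ becomes $(1,1)$. Its points in $(0,k)^2$ lie on the diagonal or in the open unit squares along it. Suppose one is off the diagonal, and choose one in $(0,1)^2$ as far from the diagonal as possible. Its double lies in $(0,k)^2$, so it can be translated back into $(0,1)^2$ along the diagonal. The result is twice as far away, a contradiction.
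\end{proof}

Fix $x,y$ as in \eqref{straight}. Call a lattice point $P$ \emph{$X$-close} if no lattice point with $0<X\le x$ lies strictly between the rays through $P$ and $(p,q)$. Define \emph{$Y$-close} in the same way, using $0<Y\le y$.

\begin{lemma}\label{powers}
Let $k\ge2$. A straight curve along $\beta$ is a $k$th power in $H$ if and only if $P=(x,y+j)$ is $X$-close for some $j\ge0$ and either
\begin{enumerate}
\item[(I)] $P$ is a primitive vector, $k=x$ and $m=jx$; or
\item[(II)] $P$ is $k$ times a primitive vector and $m=jx+k\sign f(P)$.
\end{enumerate}
We can choose $j$ so that $k<x$ in case {\rm(II)}. The same holds in $H'$ for a $Y$-close point $P'=(x-i,y)$, with $i,y,m'$ in place of $j,x,m$.
\end{lemma}

\begin{proof}
We have $f(P)=r-jp$, and closeness forces $|f(P)|<p$. The points $tq\in I_j$ with $0<t<x$ correspond to the lattice points of the open parallelogram where $0<X<x$ and $f$ is between $0$ and $f(P)$. This parallelogram is symmetric under $\zeta\mapsto P-\zeta$. So $P$ is $X$-close exactly when these lattice points all lie on the diagonal from $0$ to $P$.

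Hence (I) says that the word is $g_j^x$, and (II) says that it is $(g_{j+\epsilon}g_j^{x/k-1})^k$ with the points in $I_j$ equally spaced in order. Conversely, the letters of a proper power are periodic. If they are all equal, we get (I). Otherwise lemma~\ref{rotation} gives (II) with $k<x$. The proof for $H'$ is the same.
\end{proof}

\begin{lemma}\label{long}
Let $r\not\equiv\pm1,\pm q\pmod p$. If a long curve $\gamma$ is a proper power in $H$, then so is the straight curve of class $[\gamma]-[K]$.
\end{lemma}

\begin{proof}
Say $\gamma$ runs alongside $\beta\beta'\beta$; the other case is the same. Being embedded, it passes $z$ and $w$ on opposite sides. So its letters are read by the points $\xi_t=t(q+\eta)$ with $0<t<N=p+x$, for a small $\eta\ne0$, with $w$ moved to $\xi_N$. Both intervals contain some of these points.

Let $I_j$ be the interval whose letter equals the closing letter. By lemma~\ref{rotation}, its points divide it equally. So it contains no point of the nearly coincident pairs $\xi_t,\xi_{t+p}$ with $0\le t\le x$. Thus $\beta$ misses $I_j$, and $\gamma$ has exactly $|r-jp|$ letters $g_{j+\epsilon}$, including the closing one. Its class in $H$ is $(p+x,r+jx)$. The straight curve therefore reads $g_j^x$, and $x\ge2$.
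\end{proof}

\section{Proper powers}

In this section, we show that powers of exponent at least three that miss $K$ are straight or long.

Let $A=[0,a]$ be the closure of a shortest interval $I_j$, so that $2a\le p$, and let $D=D_j$. The \emph{length} of an arc is its algebraic intersection number with $\partial D_\infty$. The knot $K$ meets $\R/p\Z$ in the half-integers, and successive points differ by a fixed rotation.

Suppose $a\ge2$. By the three gap theorem for return times \cite{Slater}, the arcs into which $\partial D$ cuts $K$ form the following bands of parallel arcs.
$$\begin{array}{c|c|c|c|c}
\text{band}&\text{starts in}&\text{width}&\text{translates by}&\text{length}\\\hline
1&[0,\lambda_1]&\lambda_1\ge1&u=\lambda_2+\lambda_3&n_1\\
3&[\lambda_1,v]&\lambda_3\ge0&u-v&n_3=n_1+n_2\\
2&[v,a]&\lambda_2\ge1&-v=-\lambda_1-\lambda_3&n_2
\end{array}$$
Here $\gcd(n_1,n_2)=\gcd(u,v)=1$ and $p=\sum\lambda_in_i$. Since $0<u+v<p$, we have $n_1\ne n_2$. Reversing $A$ if necessary, assume $n_1<n_2$.

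Let $b_0,b_1$ be the basis of $\pi_1H$ dual to $D,D_\infty$. We use two standard facts \cite{CMZ}. In a cyclically reduced power of a primitive element, each generator occurs with only one sign. If such a word is $\prod b_0b_1^{\ell_i}$, then the $\ell_i$ differ by at most one.

\begin{lemma}[compare \cite{Dean}]\label{primitive}
If $r\equiv\pm1$ or $\pm q\pmod p$, then $K$ is primitive in $H$. Otherwise $F\setminus K$ is incompressible in $H$. If $r\equiv\pm q$, then $H=F_0\times[0,1]$ for a once-punctured torus $F_0$, with $K\subset F_0\times1$ and with both discs $D_j$, $|r-jp|<p$, of the form $\text{arc}\times[0,1]$.
\end{lemma}

\begin{proof}
If $r\equiv\pm1$, then $K$ meets $D$ once. If $r\equiv\pm q$, one of $\beta,\beta'$ misses both intervals $I_j$. Let $F_0$ be its exterior in $\T$. The two discs meet $F_0$ in one arc each, and they cut $F_0$ into a disc and $H$ into a ball. This gives the product structure, so $K$ is primitive.

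If $K$ misses an essential disc, it is a power of a primitive element. For $a\ge2$ this forces $\lambda_3=0$ and $n_2=n_1+1$. Then $a=u+v\equiv\pm q$.
\end{proof}

\begin{proposition}\label{three}
Let $r\not\equiv\pm1,\pm q\pmod p$. If a simple closed curve $\gamma\subset F\setminus K$ is a $k$th power in $H$ with $k\ge3$, then $\gamma$ is isotopic to a straight or long curve.
\end{proposition}

\begin{proof}
Call the components of $\partial D\setminus K$ \emph{gaps}. Label them by the integers in $[0,a]$, where $0$ and $a$ both label the gap that runs through the tube. Cutting $F$ along $\partial D$ gives a torus with two holes, joined by the bands. The complement of the bands is a single region, whose corners are gaps.

If $\lambda_3>0$, this region is a hexagon. Its short diagonals join a hole to itself and have lengths $\pm(n_i-n_j)\neq0$. Its long diagonals start at the gaps $0,\lambda_1,v$ and have lengths $0,2n_1,2n_2$.

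If $\lambda_3=0$, the region is an annulus with two corners on each hole, and its core has length $n_2-n_1\ge2$. An arc crossing the annulus closes up, directly or along a band, to a loop meeting the core once. The length of that loop is prime to $n_2-n_1$.

In both cases, arcs missing $K$ have the following properties.
\begin{enumerate}
\item[(a)] An essential arc from a hole to itself has nonzero length.
\item[(b)] An arc between the holes, directed like $K$, is determined up to homotopy by its initial gap and its length.
\item[(c)] If such arcs of one length start at three different gaps, then every such arc of that length is parallel to the band of that length. The only exception is the diagonal from $\lambda_1$ to $u$ in the \emph{special case} $(n_1,n_2)=(1,2)$.
\end{enumerate}
In the special case, $2a\le p$ gives $\lambda_1\le\lambda_3$.

Put $\gamma$ in minimal position with $\partial D$. If they are disjoint, then $\lambda_3=0$ and $\gamma$ is the core of the annulus. This core is straight, because $n_2-n_1$ steps of the rotation carry $a$ to $0$ without entering $(0,a)$.

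Otherwise, by (a), $\gamma$ always crosses $D$ in the same direction. It visits gaps $\xi_t$, $t\in\Z/kh$, and the lengths of its arcs have period $h$. The set $S_t=\{\xi_t,\xi_{t+h},\dots\}$ has $k$ elements. Indeed, if two coincided, (b) would make $\gamma$ a proper power in $\pi_1F$, which a simple curve is not. By (c), the step from $S_t$ to $S_{t+1}$ is a translation in $[0,a]$, unless it uses the special diagonal.

Say that $\gamma$ \emph{switches} when it arrives at one end of $[0,a]$ and leaves from the other. There must be a switch or a diagonal. Otherwise all steps would preserve order, and $\xi_{t+h}=\xi_t$.

We claim that all arcs of $\gamma$ have the same length. If not, some step is a translation along a band of width $\lambda\le\min(u,v)$. In the special case we can use band 1 or band 3, so that $\lambda\le\lambda_3$. Suppose $S_t$ arrives with diameter at most $\lambda$, and recall that it has at least three points.
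\begin{itemize}
\item A switch from $a$ to $0$ needs two more points in $(0,\lambda_1]$, and so diameter greater than $u$.
\item A switch from $0$ to $a$ needs two more points in $[v,a)$, and so diameter greater than $v$. In the special case it needs at least one, and so diameter at least $v>\lambda_3$.
\item The diagonal without a switch needs $\lambda_1$ and two points of $[v,a]$, and so diameter greater than $\lambda_3$.
\end{itemize}
None of these can occur, so the next step is again a translation. By induction there is no switch or diagonal at all. This contradiction proves the claim.

By (b), $\gamma$ now meets each gap at most once. If it does not use the diagonal, it switches exactly once. If it does, it continues through the gaps $u,u-v,\dots$. These avoid $0$, since $v\ge2$ is prime to $u$, so there is no switch. The diagonal itself follows $K$ from $\lambda_1$ to $a$, runs through the tube, and follows $K$ from $0$ to $u$.

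In either case $\gamma$ runs through the tube once and is otherwise parallel to $K$. It meets gap $1$ at most once, so it makes fewer than two full turns around the annulus $\T\setminus K$. Hence it is straight or long.
\end{proof}

\section{Negative essential tori}

In this section, we find all straight curves that are proper powers on both sides of $F$, and we prove theorem~\ref{families}.

A simple closed curve $\gamma$ that is a $k$th power in $H$, with $k\ge2$, misses an essential disc. So there is a solid torus $W\subset H$ that meets $F$ in an annular neighbourhood of $\gamma$, and around which $\gamma$ winds $k$ times. Suppose that $\gamma$ misses $K$ and is also an $l$th power in $H'$, with $l\ge2$ and solid torus $W'$. Then $M=W\cup W'$ is Seifert fibred over the disc, with regular fibre $\gamma$ and two exceptional fibres. Since $M\subset S^3$, it is the exterior of a torus knot $T(k,\pm l)$. Thus $\gcd(k,l)=1$, and
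\begin{equation}\label{fibre}
\lk(\gamma,\gamma)=\pm kl,\qquad |\lk(\gamma,K)|=kl\,\omega.
\end{equation}
Here the sign is that of the torus knot, and $\omega$ is the winding number of $K$ in the solid torus complementary to $M$. If $\omega\ge2$, then $K$ is a satellite knot.

\begin{definition}\label{data}
Let $e\ge1$, $n\ge2$ and $\varepsilon=\pm1$. Let $\pi$ be $(e+1,e)$ or $(e,e+1)$, and put $\delta=1$ or $\delta=-1$ accordingly. Put
$$\begin{array}{lll}
(x,y)=n\pi+(1,0),&\pi'=(n-1)\pi+(1,1)&\text{if }\varepsilon=1,\\
(x,y)=n\pi-(0,1),&\pi'=n\pi-(1,1)&\text{if }\varepsilon=-1.
\end{array}$$
We call $(p,q,r)$ \emph{admissible}, with these data, if $y\ge2$, $r=qx-py$, and $(p,q)=\lambda\pi+\omega\pi'$ for coprime positive integers $\lambda,\omega$.
\end{definition}

The vectors $\pi,\pi'$ form a basis of $\Z^2$. We have $(p,q)=d\pi+\varepsilon\omega(1,1)$, where $d=\lambda+(n-1)\omega$ if $\varepsilon=1$ and $d=\lambda+n\omega$ if $\varepsilon=-1$. Also $f(\pi)=\varepsilon\delta\omega$. Therefore
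\begin{equation}\label{r}
r=\min(p,q)+n\omega\ \text{ if }\varepsilon\delta=1,\qquad r=\max(p,q)-n\omega\ \text{ if }\varepsilon\delta=-1.
\end{equation}
Up to the order of $p$ and $q$, the admissible triples with $\omega\ge2$ are exactly those of theorem~\ref{families}.

\begin{proposition}\label{lattice}
Let $r<p+q$. Suppose that a straight curve $\gamma$ along $\beta$ is a $k$th power in $H$ and an $l$th power in $H'$, with $k,l\ge2$. Then $s=-1$ and $(p,q,r)$ is admissible, with $x,y$ as in \eqref{straight}. The winding number is the integer $\omega$ of definition~\ref{data}. The torus knot is $T(n,-(e+1)n-\varepsilon)$ if $\varepsilon\delta=1$, and $T(n,en+\varepsilon)$ if $\varepsilon\delta=-1$.
\end{proposition}

\begin{proof}
Take $P=(x,y+j)$ and $P'=(x-i,y)$ from lemma~\ref{powers}, with $k<x$ or $l<y$ for a point of type (II). Both have positive coordinates, and $x,y\ge2$. Since $r<2\max(p,q)$, we have $\min(i,j)\le2$.

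Let $N$ be the greatest common divisor of the coordinates of $P$. Put $\chi=0$ in type (I) and $\chi=N\sign f(P)$ in type (II). Define $N'$ and $\chi'$ for $P'$ in the same way. Let $\Delta=\det(P',P)=jx-iy-ij$, which is a multiple of $NN'$. The equation $m-m'=-s$ becomes
\begin{equation}\label{key}
\Delta+ij+s=\chi'-\chi.
\end{equation}
The two closeness conditions imply:
\begin{enumerate}
\item[$(*)$] no lattice point of $[0,x]\times[0,y]$ lies strictly between the rays through $P$ and $P'$.
\end{enumerate}

\emph{Case $\Delta=0$.} Here $(i,j)=t\zeta$, where $\zeta=P/N=P'/N'$ and $t=N-N'$. By \eqref{key}, $t\ne0$, so $P$ has type (II). Both coordinates of $\zeta$ are then at least two, so $ij\ge6t^2$. But $|\chi'-\chi|\le t+1$, which contradicts \eqref{key}.

\emph{Case $\Delta>0$.} Now $P$ is steeper than $P'$. Since $P$ is $X$-close, $f(P')>0$. If both points have type (I), then \eqref{key} gives $ij=0$ and $\Delta=1$. This is impossible because $x,y\ge2$.

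If both have type (II), then $kl-1\le\Delta+ij+s\le k+l$. As $k$ and $l$ are coprime, $\{k,l\}=\{2,3\}$, $\Delta=6$, $ij=0$ and $f(P)<0$. Thus $i=0$ and $jx=6$, so $x=6$ and $j=1$. The point $P/k+P'/l$ now contradicts $(*)$.

So exactly one point has type (II), with divisor $n$ say. By \eqref{key}, $ij+s$ is a multiple of $n$ that is at most zero. Hence $i=j=1$, $s=-1$ and $\Delta=n$. If this point is $P$, then $f(P)<0$.

\emph{Case $\Delta<0$.} Now $P'$ is steeper. Since $P$ is $X$-close, $f(P')<0$, so $i\ge1$. Suppose that $P$ has type (II) and $f(P)<0$, and write $P/N=(X,Y)$. Since $P'$ is $Y$-close, $Y>y$, and hence $X>x-i$. Then $j>y\ge2$ and $i>x-X\ge X\ge2$, contrary to $\min(i,j)\le2$. So $\chi\ge0\ge\chi'$.

Consider the lattice points of the triangle with vertices $0,P,P'$ that are not on the two sides through $0$. By $(*)$, they lie in $(x-i,x)\times(y,y+j)$. The triangle has a unique longest horizontal chord and a unique longest vertical chord, and both end at $P'$. So two such points in a row or a column would make $P'+(1,0)$ or $P'-(0,1)$ contradict $(*)$. Since $\min(i,j)\le2$, there is at most one such point, and there is none unless $i,j\ge2$.

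Let $\iota$ be the number of interior lattice points of the triangle, and let $t=\gcd(i,j)$. We have shown that $\iota+t\le2$. Pick's formula gives $|\Delta|=2\iota+N+N'+t-2$. If $\tau$ of the two points have type (II), then \eqref{key} becomes
$$ij+s=2\iota+t-\tau.$$
The cases $(\iota,t)=(0,2)$ and $(1,1)$ need $ij\ge4$ and $ij\ge6$ respectively, so they fail. Hence $NN'\le|\Delta|=N+N'-1$, which gives $\tau\le1$, and $ij+s=1-\tau$. If $\tau=1$, then $i=j=1$, $s=-1$, and $-\Delta$ is the divisor $n$ of the point of type (II). If $\tau=0$, then $\Delta=-1$, so $j\ne0$. Thus $s=-1$ and $ij=2$.

\emph{The solutions.} We have $s=-1$, and four possibilities remain.
\begin{itemize}
\item $i=j=1$, $P'=n\pi$ and $|x-y-1|=n$. This gives the data with $\varepsilon=1$, and $P=\pi+\pi'$.
\item $(i,j)=(2,1)$ and $x=2y+1$. This gives $\varepsilon=1$, $\pi=(2,1)$ and $P=\pi+\pi'$.
\item $(i,j)=(1,2)$ and $y=2x-1$. This gives $\varepsilon=-1$, $\pi=(1,2)$ and $P=\pi+\pi'$.
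\item $i=j=1$, $P=n\pi$ and $|x-y-1|=n$. This gives $\varepsilon=-1$ and $P'=\pi'$, and $f(P)f(P')<0$.
\end{itemize}
In each case $(p,q)$ lies strictly between $\pi$ and $\pi'$. In the first three, this holds because $P$ is $X$-close. So the triple is admissible.

If $\varepsilon=1$, then $(k,l)=(x,n)$ and $(m,m')=(x,x-1)$. If $\varepsilon=-1$, then $(k,l)=(n,y)$ and $(m,m')=(y+1,y)$. Now \eqref{link} gives $\lk(\gamma,\gamma)=-\varepsilon\delta kl$ and $|\lk(\gamma,K)|=kl\omega$. The last claims follow from \eqref{fibre}.
\end{proof}

\begin{proposition}\label{exist}
Let $(p,q,r)$ be admissible with $(\lambda,\omega)\ne(1,1)$, and let $s=-1$. Then $K$ has winding number $\omega$ in a neighbourhood of the torus knot named in proposition~\ref{lattice}.
\end{proposition}

\begin{proof}
Every lattice point strictly between $\pi$ and $\pi'$, other than $\pi+\pi'$, exceeds $\pi+\pi'$ in both coordinates. The point $\pi+\pi'$ has $X\ge x$ and $Y>y$. Hence $0<x<p$ and $0<y<q$, so neither $p$ nor $q$ divides $r$. Also $2\le r<p+q$ by \eqref{r}.

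The point $P'=(x-1,y)$ is $n\pi$ or $\pi'$, so it is $Y$-close. If $\varepsilon=1$ or $\pi=(1,2)$, take $P=\pi+\pi'$. Otherwise $\pi+\pi'$ has $X>x$, and we take $P=n\pi$. In both cases $P$ is $X$-close. The values of $m,m'$ required by lemma~\ref{powers} are those at the end of the last proof, and $m-m'=1$. So one straight curve is a proper power on both sides, and the same computation applies to it.
\end{proof}

\begin{proof}[Proof of theorem~\ref{families}]
Apply proposition~\ref{exist} with $\omega\ge2$.
\end{proof}

\begin{corollary}\label{composite}
The knots in theorem~\ref{main}(3) are satellite knots.
\end{corollary}

\begin{proof}
Apply proposition~\ref{exist} with $\omega=1$, once with $n=r-q$ and once with $n=p-r$. We get two incompressible tori, one around a negative torus knot and one around a positive torus knot. Since $K$ cannot equal both knots, one of the tori is not boundary parallel.
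\end{proof}

\section{Essential tori when the knot is not primitive}

In this section, we treat the knots that are primitive on neither side. A second kind of torus appears here.

Suppose that disjoint curves $\gamma_1,\gamma_2\subset F\setminus K$ are proper powers in $H$, with disjoint solid tori $W_1,W_2$, and that they cobound an annulus $B\subset H'$. Then $W_1\cup N(B)\cup W_2$ is again a torus knot exterior. So the exponents $k,l$ are coprime, and \eqref{fibre} holds for $\gamma_1$.

\begin{lemma}\label{four}
The knots in theorem~\ref{main}(4) and (5) are satellite knots. Their companions are $T(2,(p+s)/2)$ and $T(3,-4)$ respectively.
\end{lemma}

\begin{proof}
Here $q=4$ and $r=2h$ with $h$ odd. Take the straight curves along $\beta$ and $\beta'$ of classes
\begin{equation}\label{halves}
\big((p+\sigma h)/2,\ h-\sigma s;\ 2,\ h\big),\qquad\sigma=\pm1.
\end{equation}
They meet only in the tube and have intersection number zero, so we can make them disjoint. In $H'$, each reads the product of the two basis letters. They are therefore homotopic in $H'$, and they cobound an annulus there \cite{SW}.

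For $h=1$, the interval $I_0=(0,2)$ contains one integer. It is crossed at the midpoint of the arc of even length $(p-s)/2$. So the words in $H$ are $g_0^{(p+s)/2}$ and $(g_1g_0^{(p-s)/4-1})^2$. For $T(13,4;10,-1)$, the arcs cross $\R/13\Z$ at $4,8,12,3,7,11,2,6$ and at $1,5,9$. So the words are $(g_1^2g_0)^3$ and $g_1^4$.

The two curves are not homotopic in $H$, so their solid tori can be made disjoint. For either curve $\gamma$, \eqref{link} gives $\lk(\gamma,\gamma)=p+sh^2$ and $\lk(\gamma,K)=2(p+sh^2)$. By \eqref{fibre}, the winding number is two.
\end{proof}

\begin{proposition}\label{nonprimitive}
Suppose that $K$ is a satellite knot and is primitive in neither $H$ nor $H'$. Then either some straight curve is a proper power on both sides, or, up to the order of $p$ and $q$, the parameters are as in theorem~\ref{main}(4) or (5).
\end{proposition}

\begin{proof}
By lemma~\ref{primitive}, $r<p+q$ and $F\setminus K$ is incompressible. Choose an essential torus $T$ meeting $F$ minimally. It is cut into incompressible annuli, none parallel into $F\setminus K$.

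An annulus that is essential in a handlebody is boundary compressible, so it misses an essential disc. Its boundary curves are then powers of primitive elements. In particular, they are nonseparating and not parallel to $K$. Each remaining annulus is parallel to a neighbourhood of $K$ in $F$. As $T$ is connected, one such annulus would force all of them to be of this kind, and $T$ would be boundary parallel. So all the annuli are essential. If the two boundary curves of one of them are parallel in $F$, it cuts off a solid torus, and the curves are proper powers.

Suppose that some curve of $T\cap F$ is a proper power on both sides. Its exponents are coprime, so one is at least three. Proposition~\ref{three}, and lemma~\ref{long} on both sides, give the first conclusion.

Suppose there is no such curve. Then some annulus, say in $H'$, has nonparallel boundary curves $\gamma_1,\gamma_2$. Together with $K$ they form a pants decomposition, and we orient them so that $[K]=[\gamma_1]+[\gamma_2]$. No annulus in $H$ can join these two isotopy classes, since $[K]$ would then vanish modulo two. So $\gamma_1$ and $\gamma_2$ are proper powers in $H$, with disjoint solid tori, and hence they are primitive in $H'$. Their exponents $k,l$ are coprime, so we may assume $k\ge3$.

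In $H'$ we have $[K]=2[\gamma_1]$, so $q=2y$ and $r=2m'$. Thus $\gamma_1$ is not long, and it is straight by proposition~\ref{three}. From $qx-py=\pm r$ and $\gcd(y,m')=1$ we get $y\mid2$. As $q\nmid r$, we have $q=4$ and $r=2h$ with $h$ odd. The class of $\gamma_1$ is \eqref{halves} for some $\sigma$; write its first two entries as $(x,m)$. Then $\gamma_2$ has class $(x-\sigma h,h+\sigma s)$ in $H$. These two pairs are divisible by $k$ and $l$ respectively, and by \eqref{fibre},
$$kl=|p+sh^2|.$$

If $h=1$, then $k\ge3$ forces $\sigma=s$. So $l=2$ divides $(p-s)/2$, and $k=(p+s)/2\ge3$. This is case (4).

If $h\ge3$, then $kl\le h^2-1$, so $s=-1$ and $m=h+\sigma$. Note that $p=2x-\sigma h$, and that $x\ge h+2>m$ when $\sigma=1$. Apply lemma~\ref{powers}, after interchanging $p$ and $q$ if $\gamma_1$ follows $\beta'$. Since $r<2p$, it gives some $j\le2$ and two possibilities.

In type (I), $m=jx$ and $k=x$. So $\sigma=-1$, $j\ge1$ and $h-1=jx$. Then $l=jh-2$, which must divide $h+1$. As $x\ge3$, we get $j=1$, $h=5$ and $p=13$.

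In type (II), $m=jx+k\sign(r-jp)$ and $k$ divides $r-jp$. Since $k$ divides $x$ and is prime to $h$, it divides $2+j\sigma$. If $\sigma=-1$, then $j=2$ and $r>p$. This gives $m=2x-k<h-1$, which is false. If $\sigma=1$, then $m<x$ forces $j=1$, $k=3$ and $x=h+4$. Then $l\mid4$ and $3l=|h^2-h-8|$, so again $h=5$ and $p=13$. This is case (5).
\end{proof}

\section{Essential tori when the knot is primitive}

In this section, $K$ is a satellite knot that is primitive in $H$. Let $R$ be the unique nonseparating disc of $H$ that misses $K$. It is the cocore of an unknotting tunnel of $K$. A disc of $H$ is called \emph{primitive} if its boundary is primitive in $H'$, or equivalently if cutting along it leaves an unknotted solid torus.

Morimoto and Sakuma \cite{MS} proved that the exterior of a tunnel number one satellite knot is the union of a torus knot exterior and a two-bridge link exterior, with the regular fibre glued to a meridian. They also proved that every tunnel consists of an upper or lower tunnel of the link joined to an exceptional fibre. The bridge sphere and the essential annulus of the torus knot exterior combine into a Heegaard torus. In our notation this says the following.

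\begin{theorem}[Morimoto--Sakuma]\label{MS}
There is a primitive disc $E\subset H$ disjoint from $R$ with the following property. Let $U$ be $H$ cut along $E$, let $U'$ be the complementary solid torus, and let $\Omega=\partial U$, marked at the two copies of $E$. The core of $H$ cut along $R$ meets $U$ and $U'$ in trivial arcs. Each of these is parallel to an arc of $\Omega$ that misses a fixed curve $\gamma\subset\Omega$. This curve winds $k\ge2$ times around $U$ and $l\ge2$ times around $U'$.
\end{theorem}

Thus $\gamma\subset F$ is a $k$th power in $H$ and an $l$th power in $H'$. The difficulty is that it might meet the curve $K\subset F$. We handle this with a flat version of the braid description of one-bridge positions used in \cite{CM2}.

Identify $\Omega$ with $\R^2/\Z^2$ so that one marked point is $0$, meridians of $U$ are horizontal, and meridians of $U'$ are vertical. Let $Z$ be the metric completion of the universal cover of $\Omega\setminus0$. The added points, or \emph{vertices}, have infinite cone angle. The space $Z$ develops into $\R^2$, with vertices going to lattice points. A \emph{segment} is a straight path between two vertices that contains no other vertex. A \emph{wall} is a component of the preimage of a closed geodesic through $0$; it is a tree of segments.

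A point of the universal cover records a way of dragging the second marked point. We can drag that point close to $0$ and pull back a short arc. We can also drag it onto a closed geodesic through $0$ and pull back a parallel geodesic. By the Birman exact sequence, this gives the following dictionary, up to isotopy.
\begin{itemize}
\item Vertices correspond to arcs joining the marked points, and walls to nonseparating simple closed curves.
\item An arc misses a curve exactly when its vertex lies on the wall.
\item Two arcs form a simple closed curve of class $\pm\nu\ne0$ exactly when their vertices are joined by a segment with vector $\pm\nu$.
\end{itemize}

The horizontal walls cut $Z$ into strips $\R\times(0,1)$. Two strips meet in at most one horizontal segment. The horizontal walls and the strips are the nodes and edges of a tree $\Lambda$. Its nodes are the nonseparating discs of $H$ disjoint from $E$, other than $E$, and adjacent nodes are disjoint discs.

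Let $R'$ be the unique nonseparating disc of $H'$ that misses $\partial E$, and let $L$ be its vertical wall. The wall $L$ embeds in $\Lambda$ as a subtree $\Lambda_0$. Every primitive disc in $\Lambda$ lies in $\Lambda_0$. Indeed, it has a dual disc missing $E$ \cite[Lemma 2.2]{Cho}. So it meets $R'$ once, and some arc misses both.

By theorem~\ref{MS}, the wall of $\gamma$ contains a reduced path $\Gamma$ from a vertex $\kappa^*$ on the wall of $R$ to a vertex on $L$. It has $n\ge2$ segments, since otherwise $K$ would be trivial or a torus knot. Each segment has width $l$ and height $k$. A path is at \emph{level} $i$ when it has crossed $i$ strips.

\begin{lemma}\label{flat}
Let $\nu$ be a segment of height $m$ from a vertex $\kappa$ on the wall of $R$ to a wall in $\Lambda_0$.
\begin{enumerate}
\item The distance from $R$ to $\Lambda_0$ exceeds $(n-1)k$. In particular, $m>(n-1)k$.
\item Suppose that $\nu$ and $\Gamma$ first enter different strips at a level $i<\min(m,nk)$. Then $i\ge k+2$, and they cross this level in adjacent horizontal segments whose common vertex is on $L$.
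\item If $\kappa\ne\kappa^*$, then $m=k+1$. The horizontal distance between $\nu$ and $\Gamma$ at level $m$ is then strictly between $1$ and $1+(2-1/k)/(k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both paths project to geodesics of $\Lambda$ from $R$ to $\Lambda_0$. So they cross the same strips until they reach $\Lambda_0$, and afterwards they stay in $\Lambda_0$. A horizontal wall meets $L$ at most once. Hence a horizontal segment shared by two strips of $\Lambda_0$ has an endpoint on $L$. At a level $i>(n-1)k$, the horizontal distance from $\Gamma$ to $L$ is $(nk-i)l/k$. For $i=(n-1)k+1$ this is at least one. So the two strips of $\Gamma$ at that level are not both in $\Lambda_0$, which proves (1).

For (2), consider the boundary lines, in the wall at level $i$, of the last common strip and of the two next strips. The first line meets the other two in the segments crossed by the paths. The other two both contain the vertex of $L$. Pairwise intersecting subtrees of a tree have a common point, so the two segments have a common vertex. The last two lines meet only at that vertex, since three strips cannot close up around it. So the vertex is on $L$. Hence $(nk-i)l/k<1$ and $i\ge(n-1)k+2$.

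For (3), develop the first $k+1$ strips, which the paths share. Both paths are straight there. Let $\psi(t)$ be the horizontal coordinate of $\nu$ minus that of $\Gamma$ at level $t$. After a reflection, $\psi(0)\ge1$. Let $\phi\ge1/k$ be the fractional part of the coordinate of $\Gamma$ at levels $1$ and $k+1$. The paths cross level $1$ in the same segment, so $\psi(1)<1-\phi$. The slope of $\psi$ is then less than $-\phi$, and
$$\psi(k+1)<1-\phi-k\phi\le-\phi.$$
So the paths do not cross level $k+1$ in the same segment. By (1) and (2), $m=k+1$. Now $\psi(m)+\phi$ is a negative integer, so $\psi(m)<-1$. At level $k$, $\Gamma$ passes through an endpoint of the segment crossed by $\nu$, so $\psi(k)>-1$. Together with $\psi(1)<1-1/k$, this gives the other bound.
\end{proof}

\begin{lemma}\label{disc}
We have $E=D_j$ with $|r-jp|=1$. Moreover, $j=1$ or $(j,s)=(2,-1)$.
\end{lemma}

\begin{proof}
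We use the following facts from \cite{CM}. The pairs and triples of disjoint nonseparating discs in $H$ are the nodes of a tree. Those containing a given disc span a subtree, and so do those consisting of primitive discs. Say that a pair \emph{separates} two discs if it contains neither and lies on the shortest path between their subtrees. Every primitive disc belongs to a primitive pair. So a pair that separates two primitive discs consists of primitive discs.

First, $E$ is the only primitive disc disjoint from $R$. Another one cannot miss $E$, by lemma~\ref{flat}(1). If it met $E$, a pair containing $R$ would separate the two. Then $R$ would be primitive and $K$ trivial.

Next, let $\Pi$ be the pair of discs $D_j$ with $|r-jp|<p$. We claim that it separates the primitive disc $D_\infty$ from $R$. The first triple on the path from $\Pi$ towards $R$ is formed by adding $R$ itself, or a disc obtained by surgery along an outermost subdisc of $R$. The curve $K$ misses $R$, and it has arcs from the positive side of each disc of $\Pi$ to the negative side of the other. So the added disc groups the four sides as these arcs do. But $D_\infty$ separates the positive sides from the negative ones. This proves the claim.

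Suppose $E\notin\Pi$. Since $E$ misses $R$, the pair $\Pi$ separates $D_\infty$ from $E$, and so consists of primitive discs. If $r\equiv\pm1\pmod p$, one of them meets $K$ once and so misses $R$. This contradicts the uniqueness of $E$.

Hence $r\equiv\pm q\pmod p$, and $H=F_0\times[0,1]$ by lemma~\ref{primitive}. The product discs form a Farey tessellation, which contains the path from $\Pi$ to $R$. Both discs of the last pair before $R$ appears miss $R$. This pair contains $E$, for otherwise it would separate $D_\infty$ from $E$ and consist of primitive discs. The last pair before $E$ appears separates $D_\infty$ from $E$, so its discs are primitive.

Let $u$ and $v$ be the slopes of $E$ and $K$ in $F_0$. For a suitable sign of $u$, these two primitive discs have slopes $v+tu$ with $t=m,m+1$ and $m\ge1$. The curve of slope $v+tu$ in $F_0\times0$ misses $K$ and the corresponding disc. Both this curve and $K$ meet $E$ once. They therefore give a segment $\nu_t$ of height $t$ from the wall of $R$ to a wall in $\Lambda_0$. The closed curve they form in $\Omega$ meets the curve of slope $u$ in $F_0\times1$ once, and the latter has height one. So $\nu_t$ has vector $(\pm1,t)$ after an integral horizontal shear.

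By lemma~\ref{flat}(1), $m\ge k+1$. By (2) and (3), $\nu_{m+1}$ starts at $\kappa^*$ and crosses level $k+1$ in the same segment as $\Gamma$. But at that level its horizontal displacement is less than $1$, while that of $\Gamma$ is at least $(k+1)/k$. This is a contradiction.

Thus $E=D_j\in\Pi$. It is a meridian disc of $H$ cut along $R$, so $|r-jp|=1$. Finally, $T(j,js+1)$ is trivial by lemma~\ref{core}, and $j\ne0$ because $r\ge2$.
\end{proof}

\begin{proposition}\label{tunnel}
We have $r<p+q$, and $\gamma$ is a straight curve. The winding number in \eqref{fibre} is $n\ge2$.
\end{proposition}

\begin{proof}
The disjoint curves $K$ and $c$ each meet $E=D_j$ once. They give vertices $\kappa$ and $c'$ on the walls of $R$ and $D_\infty$, joined by a segment $\nu$ of height $p$. A class $(x,m)$ in $H$ meets $D_j$ algebraically $m-jx$ times. So by \eqref{link}, $\partial E$ has class $\pm(j,-s)$ in $H'$. Hence $|c\cdot R'|=j$ and $|K\cdot R'|=|jr+sq|$. These are the horizontal distances from $c'$ and $\kappa$ to $L$.

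\emph{Step 1: $\kappa=\kappa^*$.} By lemma~\ref{flat}, we only need to consider $p=k+1$. In this case $n=2$. The wall at level $k$ precedes $D_\infty$ on the geodesic from $R$, so it is the other disc $D_{j\pm1}$ of $\Pi$. One segment of $\Gamma$ joins this wall to $L$. So the core of $H$ cut along that disc is $T(k,\pm l)$. By lemmas~\ref{core} and~\ref{disc}, this core is trivial or a trefoil. Hence
\begin{equation}\label{small}
p=k+1\quad\Longrightarrow\quad n=2\ \text{ and }\ \{k,l\}=\{2,3\}.
\end{equation}
At level $p$, the distance from $\Gamma$ to $L$ is $3/2$ if $k=2$ and $4/3$ if $k=3$. The distance from $c'$ to $L$ is $1$ or $2$. So the distance from $\Gamma$ to $c'$ is less than $1$, or else at least $5/2$ or $7/3$ respectively. The upper bounds in lemma~\ref{flat}(3) are $5/2$ and $11/6$. Therefore $\kappa=\kappa^*$.

It follows that $\gamma$ misses $K$. By lemma~\ref{flat}(1), $\Gamma$ shares its first $(n-1)k+1$ strips with $\nu$, so it develops to a straight line. Choose coordinates with $\kappa=0$ and with $\Gamma$ running along $G=(l,k)$. Then $L$ lies over the line $X=nl$, so $nl=|jr+sq|$ and $\nu=(nl\pm j,p)$.

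\emph{Step 2: $\det(G,\nu)=\pm1$.} Suppose not. Since $p>k$, the triangle with vertices $0,G,\nu$ contains a lattice point strictly between the two rays. Choose a lattice point $\zeta=(X,i)$ strictly between the rays with $i$ least. Then $i<p$. If $i<nk$, the paths first enter different strips at level $i$, so $i>k$ and $X=nl$ by lemma~\ref{flat}(2). In any case $i>k$, and the minimality of $i$ gives $\det(G,\zeta)=\pm1$. This excludes $X=nl$ and $i=nk$. So $i>nk$, and hence $X>nl$.

By minimality again, $\zeta-G$ lies on the other side of $\nu$. So $\nu$ is a combination of $\zeta$ and $\zeta-G$ with positive integer coefficients. Its first coordinate is at least $2(nl+1)-l\ge nl+4$. This contradicts $j\le2$.

\emph{Step 3.} The interval $I_j$ contains no integer. So $\beta$ and $\beta'$ close up to straight curves in the once-punctured torus $F\setminus(K\cup\partial E)$. Each meets $c$ once, and their heights are positive with sum $p\ge3$. They therefore represent the two classes that have determinant $\pm1$ with $\nu$ and height in $(0,p)$. By step 2, $\gamma$ is one of them.

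If $r=p+q$, the heights are $1$ and $p-1$. Then $p=k+1$, and $nl\le6$ by \eqref{small}. But in this case $(j,s)=(2,-1)$ and $nl=2p+q>6$. So $r<p+q$.

Finally, $\gamma$ has class $k(1,j)$ in $H$. So $|\lk(\gamma,K)|=k|q+sjr|=kln$.
\end{proof}

\section{The classification}\label{final}

In this section, we combine the results above. We again assume $q<p$.

\begin{named}{Theorem~\ref{main}}
The knot $T(p,q;r,s)$ is a satellite knot if and only if one of {\rm(1)--(5)} holds. It then has a torus knot as a companion.
\end{named}

\begin{proof}
For $|s|\ge2$ this is theorem~\ref{Lee}, so let $s=\pm1$. Suppose $r$ is a multiple of $p$ or $q$. By lemma~\ref{core}, $K$ is a cable of some $T(j,js+1)$. It is a satellite exactly when that knot is nontrivial, which is case (1).

Now suppose that neither $p$ nor $q$ divides $r$. The knots in (2)--(5) are satellites of torus knots by theorem~\ref{families}, corollary~\ref{composite} and lemma~\ref{four}.

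Conversely, let $K$ be a satellite knot. If it is primitive on one side, propositions~\ref{tunnel} and~\ref{lattice} show that $s=-1$ and that the triple is admissible with $\omega\ge2$, up to the order of $p$ and $q$. This is case (2).

If it is primitive on neither side, propositions~\ref{nonprimitive} and~\ref{lattice} give (4), (5), or an admissible triple with $s=-1$. If $\omega\ge2$, we are in case (2). If $\omega=1$, then $q\equiv\pm1\pmod{p-q}$, and $q\le r\le p$ by \eqref{r}. The values $r=q$ and $r=p$ have been excluded. The values $r=q+1$, $p-1$ and $2q-1$ would make $K$ primitive. So we are in case (3).
\end{proof}

\begin{proof}[Proof of corollary~\ref{conjecture}]
When $s=1$ and $q\nmid r$, only case (4) remains. It is the first family of theorem~\ref{dePaiva}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{hyperbolic}]
By lemma~\ref{primitive}, the exterior of $K$ contains a separating incompressible twice-punctured torus. A solid torus contains no such surface. Neither does a torus knot exterior, whose connected orientable essential surfaces are the annulus and the fibre. So $K$ is hyperbolic or a satellite knot \cite{Thurston}, and theorem~\ref{main} applies.
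\end{proof}

\begin{thebibliography}{99}

\bibitem{Cho} S.~Cho, \emph{Homeomorphisms of the 3-sphere that preserve a Heegaard splitting of genus two}, Proc. Amer. Math. Soc. \textbf{136} (2008).

\bibitem{CM} S.~Cho and D.~McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), arXiv:math/0611921.

\bibitem{CM2} S.~Cho and D.~McCullough, \emph{Semisimple tunnels}, Pacific J. Math. \textbf{258} (2012).

\bibitem{CMZ} M.~Cohen, W.~Metzler and A.~Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981).

\bibitem{Dean} J.~Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. \textbf{3} (2003).

\bibitem{dP} T.~de Paiva, \emph{Unexpected essential surfaces among exteriors of twisted torus knots}, Algebr. Geom. Topol. \textbf{22} (2022), arXiv:2012.09599.

\bibitem{dPP} T.~de Paiva and J.~S. Purcell, \emph{Satellites and Lorenz knots}, arXiv:2103.09500.

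\bibitem{Kobayashi} T.~Kobayashi, \emph{Structures of the Haken manifolds with Heegaard splittings of genus two}, Osaka J. Math. \textbf{21} (1984).

\bibitem{cable} S.~Lee, \emph{Twisted torus knots $T(p,q;kq,s)$ are cable knots}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem{hyperbolicity} S.~Lee, \emph{Satellite knots obtained by twisting torus knots: hyperbolicity of twisted torus knots}, Int. Math. Res. Not. (2018).

\bibitem{Composite} S.~Lee, \emph{Composite knots obtained by twisting torus knots}, Int. Math. Res. Not. (2019).

\bibitem{poscable} S.~Lee, \emph{Cable knots obtained by positively twisting torus knots}, J. Knot Theory Ramifications (2023).

\bibitem{LdP} S.~Lee and T.~de Paiva, \emph{Torus knots obtained by negatively twisting torus knots}, J. Knot Theory Ramifications (2022), arXiv:2108.10641.

\bibitem{Mcomposite} K.~Morimoto, \emph{On composite twisted torus knots}, arXiv:1109.3274.

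\bibitem{tangle} K.~Morimoto, \emph{On tangle decompositions of twisted torus knots}, arXiv:1110.5399.

\bibitem{MS} K.~Morimoto and M.~Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. \textbf{289} (1991).

\bibitem{MY} K.~Morimoto and Y.~Yamada, \emph{A note on essential tori in the exteriors of torus knots with twists}, Kobe J. Math. \textbf{26} (2009).

\bibitem{SW} A.~Shapiro and J.~H.~C. Whitehead, \emph{A proof and extension of Dehn's lemma}, Bull. Amer. Math. Soc. \textbf{64} (1958).

\bibitem{Slater} N.~B. Slater, \emph{Gaps and steps for the sequence $n\theta$ mod 1}, Proc. Cambridge Philos. Soc. \textbf{63} (1967).

\bibitem{Thurston} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982).

\end{thebibliography}

\end{document}
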